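\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\title{Level sets and local extrema of the toric ball packing density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a symplectic-toric manifold of dimension $2n\geq4$, with second Betti number $b\geq 2$ and maximal toric packing density $\delta$. For $b\geq3$, Pelayo and Schmidt realized each nearby density on one unspecified side of $\delta$ by uncountably many deformations of $M$. We prove that, with finitely many exceptions for each fan, every density in a two-sided neighborhood of $\delta$ is realized by a family with $b-2$ parameters, which is the largest possible number. We also determine for which $(n,b)$ a side can be missing. Local minima of the density exist for all $n$ and $b$, and local maxima exist exactly when $n\geq3$ or $b\leq4$. In dimension four there are ten local maxima in all, and we list them.
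\end{abstract}

\section{Introduction and Main Results}

\subsection{Motivation}

How does the fraction of a manifold that can be filled by balls respond when the manifold is deformed? Packings by symplectic balls go back to Gromov \cite{Gr} and McDuff--Polterovich \cite{McPo}. We study the equivariant problem introduced by Pelayo \cite{Pe}. A \emph{symplectic-toric manifold} is a compact connected symplectic manifold $M^{2n}$ with an effective Hamiltonian action of $\mathbb{T}^n$; we always assume $n\geq2$. A \emph{toric ball packing} is a disjoint union of open balls of arbitrary radii, each embedded symplectically, and equivariantly up to an automorphism of $\mathbb{T}^n$. The \emph{maximal density} $\Omega(M)$ is the largest fraction of the volume that such a packing fills. It is invariant under \emph{equivalence}, by which we mean equivariant symplectomorphism up to an automorphism of the torus and a rescaling of the form.

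Pelayo \cite{Pe} proved that $\Omega(M)=1$ only for $\CP^n$ and for the product of two spheres of equal area. Pelayo and Schmidt \cite[Thm.~1.2]{PS} showed that every value in $(0,1)$ is taken on uncountably many equivalence classes. Their main theorem is the following local statement.

\begin{Theorem}[{\cite[Thm.~1.3]{PS}}]\label{old}
Suppose that $\chi(M)>\lfloor (n+2)/2\rfloor\lceil (n+2)/2\rceil$, and put $\delta=\Omega(M)$. There are $c>0$ and a family $\cF$ of equivariantly diffeomorphic symplectic-toric manifolds, with volumes as close as desired to that of $M$, such that $\Omega^{-1}(x)\cap\cF$ is uncountable for all $x\in(\delta-c,\delta)$ or for all $x\in(\delta,\delta+c)$.
\end{Theorem}

The hypothesis is used there only to ensure $b_2(M)\geq3$, and $\cF$ consists of the small deformations of $M$. Later, Figalli--Pelayo \cite{FP} and Figalli--Palmer--Pelayo \cite{FPP} studied the continuity of $\Omega$ when the fan may change, and Du et al.\ \cite{Du} computed $\Omega$ for Hirzebruch surfaces. These results do not say which alternative in Theorem \ref{old} holds, what happens at $x=\delta$, or how large the level sets are. We take up these three questions.

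\subsection{Main Results}

Put $b=b_2(M)$ and assume $b\geq2$, which excludes only $\CP^n$. Let $X_M$ be the space of symplectic-toric manifolds with the same fan as $M$, up to equivariant symplectomorphism and rescaling. This is the projectivized K\"ahler cone, an open convex polytope of dimension $b-1$. Its members are equivariantly diffeomorphic to $M$ and can be scaled to have the same volume as $M$. A \emph{$d$-parameter family} is a subset of $X_M$, homeomorphic to $\R^d$, whose members are pairwise inequivalent. We call $M$ a \emph{local maximum} or a \emph{local minimum} if it is one for the function $\Omega$ on $X_M$.

\begin{Theorem}\label{main}
There is a finite set $E\subset X_M$, depending only on the fan and of size bounded in terms of $\chi(M)$, with the following properties, where $\delta=\Omega(M)$.
\begin{enumerate}
\item[(a)] If $M\notin E$, then $M$ has arbitrarily small neighborhoods $\cF\cong(\delta-c,\delta+c)\times\R^{b-2}$ on which $\Omega$ is the first coordinate. For every $x\in(\delta-c,\delta+c)$, the topological $(b-2)$-manifold $\Omega^{-1}(x)\cap\cF$ contains a $(b-2)$-parameter family.
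\item[(b)] Every local extremum is strict and lies in $E$. The density is algebraic on $E$ and rational at local maxima.
\item[(c)] Whether or not $M\in E$, for every neighborhood $\cF$ of $M$ there is $c>0$ such that $\Omega^{-1}(x)\cap\cF$ contains a $(b-2)$-parameter family for all $x\in(\delta,\delta+c)$ unless $M$ is a local maximum, and for all $x\in(\delta-c,\delta)$ unless $M$ is a local minimum.
\end{enumerate}
\end{Theorem}

One would like to remove the exceptions in (c). The next theorem says for exactly which $n$ and $b$ this can be done.

\begin{Theorem}\label{extrema}
Let $n\geq2$ and $b\geq2$. Among $2n$-dimensional symplectic-toric manifolds with $b_2=b$ there is always a local minimum, and there is a local maximum if and only if $n\geq3$ or $b\leq4$. For $n=2$ the local maxima are, up to equivalence, the ten manifolds with the following momentum polygons.
\[
\begin{array}{l|c}
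\text{vertices}&\Omega\\ \hline
(0,0),(1,0),(1,1),(0,1)&1\\
(0,0),(2,0),(1,1),(0,1)&2/3\\
(0,0),(3,0),(1,2),(0,2)&3/4\\ \hline
(0,0),(2,0),(2,1),(1,2),(0,2)&5/7\\
(0,0),(3,0),(3,1),(1,3),(0,3)&11/14\\
(0,0),(4,0),(4,1),(2,3),(0,3)&7/10\\
(0,0),(5,0),(3,2),(1,3),(0,3)&7/10\\ \hline
(0,0),(1,0),(2,1),(2,2),(1,2),(0,1)&1/2\\
(0,0),(5,0),(5,3),(2,6),(1,6),(0,5)&7/10\\
(0,0),(5,0),(5,2),(3,4),(1,5),(0,5)&3/4
\end{array}
\]
\end{Theorem}

Thus in dimension four the second alternative of Theorem \ref{old} holds for all but the seven listed manifolds with $\chi\geq5$. We also obtain a global statement.

\begin{Theorem}\label{global}
For all $n\geq2$ and $b\geq2$ there is an $M^{2n}$ with $b_2(M)=b$ such that $X_M$ contains a $(b-2)$-parameter family of density $x$ for every $x\in(0,1)$. If $n=2$, then for every $M\neq\CP^2$ the same holds for all $x\in(0,\Omega(M))$. The classes of dimension $2n$ with $b_2=b$ and a given density $x\in(0,1)$ are uncountable if and only if $b\geq3$.
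\end{Theorem}

Two ingredients come from \cite{PS}: the description of the set of packings as a polytope, and the idea of combining it with the Brunn--Minkowski inequality. Our use of cells and our test for local maxima are modeled on the theory of lattice packings, namely on Voronoi's perfect and eutactic forms \cite{Vo} and on Ash's Morse theory for the lattice density \cite{As}.

Section 2 translates the theorems into propositions about polytopes, and Section 3 proves the propositions.

\section{Reduction to Convex Geometry}

By Delzant's theorem \cite{De}, equivalence classes of symplectic-toric manifolds correspond to Delzant polytopes up to $\mathrm{GL}(n,\Z)$, translation and scaling. We refer to \cite{CLS,Fu} for the standard facts that follow. Lengths of edges are always lattice lengths, and $S^d$ denotes the standard $d$-simplex with edges of length one.

Fix the fan of a Delzant polytope with $F$ facets and $V$ vertices, so that $b=F-n$ and $\chi=V$. Support numbers modulo translations form a vector space $H$ of dimension $b$. The length of an edge $e$ is a rational linear form $\ell_e$ on $H$. The polytopes with the given fan form the cone $K=\{\ell_e>0\text{ for all }e\}$, in which addition is Minkowski addition. The function $W=n!\,\mathrm{vol}$ on $K$ is a homogeneous polynomial with rational coefficients. We identify $X_M$ with
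\[
X=\Big\{\omega\in K:\sum_e\ell_e(\omega)=1\Big\},
\]
and rescale freely in examples. Two points of $X$ are equivalent exactly when they lie in one orbit of the finite group $G$ of lattice automorphisms of the fan.

A \emph{packing} of $\omega\in K$ is a vector $r\in\R^V$ such that
\begin{equation}\label{pack}
r_v\geq0\ \text{ for each vertex }v,\qquad r_u+r_v\leq\ell_e(\omega)\ \text{ for each edge }e=uv .
\end{equation}
It represents the corner simplices of sizes $r_v$. By \cite[Prop.~1.4 and its proof]{PS}, these are the momentum images of the toric ball packings, and
\[
\Omega(\omega)=\frac{N(\omega)}{W(\omega)},\qquad N(\omega)=\max\Big\{\sum_v r_v^n: r\text{ is a packing of }\omega\Big\}.
\]
Scaling a packing shows that $N(\omega')\geq t^nN(\omega)$ whenever $t>0$ and $\ell_e(\omega')\geq t\,\ell_e(\omega)$ for all $e$. Hence $N$ and $\Omega$ are continuous. If $r_v>0$, we say that $v$ carries a \emph{ball} of radius $r_v$; otherwise $v$ is \emph{empty}. An edge is \emph{tight} if equality holds for it in \eqref{pack}.

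When $n=2$, the primitive inward normals, in cyclic order, satisfy $u_{i-1}+u_{i+1}=\kappa_iu_i$ with $\kappa_i\in\Z$. For the polygon $\omega=\{z:\langle u_i,z\rangle\geq-d_i\}$ we have
\begin{equation}\label{polygon}
\ell_i(\omega)=d_{i-1}+d_{i+1}-\kappa_id_i,\qquad W(\omega)=\sum_i d_i\ell_i(\omega),\qquad dW_\omega=2\sum_i d_i\ell_i .
\end{equation}
Every Delzant polygon other than a triangle arises from a Hirzebruch trapezoid by chopping corners \cite[\S2.5]{Fu}.

\begin{prop}\label{structure}
Let $b\geq2$. There is a finite set $E\subset X$, of size bounded in terms of $V$, such that:
\begin{enumerate}
\item[(i)] each $\omega\in X\setminus E$ has arbitrarily small neighborhoods homeomorphic to $(\Omega(\omega)-c,\Omega(\omega)+c)\times\R^{b-2}$, with $\Omega$ as first coordinate;
\item[(ii)] local extrema are strict and lie in $E$, and $\Omega$ is algebraic on $E$ and rational at local maxima;
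\item[(iii)] if $\Omega$ takes values above and below $x$ on a connected open set $U\subset X$, then $\Omega^{-1}(x)\cap U$ contains a $(b-2)$-parameter family;
\item[(iv)] if $b=2$, all level sets of $\Omega$ on $X$ are finite.
\end{enumerate}
\end{prop}

\begin{prop}\label{maxima}
For $n\geq3$ and $b\geq2$, some $n$-dimensional Delzant polytope with $n+b$ facets is a local maximum. For $n=2$ and $b\geq2$, the local maxima are the ten polygons of Theorem \ref{extrema}.
\end{prop}

\begin{prop}\label{minima}
For $n\geq2$ and $b\geq2$, some $n$-dimensional Delzant polytope with $n+b$ facets is a local minimum.
\end{prop}

\begin{prop}\label{range}
For $n\geq2$ and $b\geq2$ there is a fan with $\inf_X\Omega=0$ and $\sup_X\Omega=1$. For $n=2$, every fan with $b\geq2$ has $\inf_X\Omega=0$.
\end{prop}

Theorem \ref{main} follows from Proposition \ref{structure}, and Theorem \ref{extrema} from Propositions \ref{maxima} and \ref{minima}. Theorem \ref{global} follows from Proposition \ref{range} and Proposition \ref{structure}(iii), (iv), because there are only countably many fans.

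\section{Proofs of Propositions \ref{structure}, \ref{maxima}, \ref{minima}, and \ref{range}}

The Brunn--Minkowski theorem \cite{Ga} says that $\mathrm{vol}^{1/n}$ is concave under Minkowski combinations of two convex bodies, and strictly concave unless they are homothetic. So $W^{1/n}$ is concave on $K$ and strictly concave on $X$.

\begin{lemma}\label{quasi}
Let $f>0$ be a convex function on a nondegenerate segment in $X$. At each interior point of the segment, $f^n/W$ is strictly less than the larger of its two values at the ends.
\end{lemma}

\begin{proof}
If that larger value is $c^n$, then $f-cW^{1/n}$ is strictly convex and is nonpositive at both ends.
\end{proof}

\subsection{Level sets}

\begin{proof}[Proof of Proposition \ref{structure}]
For each set $I$ of $V$ constraints in \eqref{pack} with linearly independent left sides, let $r^I(\omega)$ be the point at which they are all equalities. It is a rational linear function of $\omega$. The slack of any constraint at any $r^I(\omega)$ is therefore a rational linear form on $H$. The signs of these forms partition $X$ into relatively open convex \emph{cells}, whose number is bounded in terms of $V$ since $n<V$.

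The set of $I$ for which $r^I(\omega)$ is a packing is constant on each cell. These points are the vertices of the polytope \eqref{pack}, so $N^{1/n}$ is the maximum of their norms $\|r^I(\omega)\|_n$. Hence $N^{1/n}$ is convex on each cell, and Lemma \ref{quasi} applies to $\Omega$ on every segment within a cell. In particular $\Omega$ has at most one minimizer on each cell. Let $E$ be the set of these minimizers.

(i) Let $\omega\notin E$ and $\delta=\Omega(\omega)$. The cell of $\omega$ contains a point $\omega+w$ with $\Omega(\omega+w)<\delta$. Let $D\subset X$ be a small closed $(b-2)$-disc centered at $\omega$ and transverse to $w$, and let $\epsilon>0$ be small. Those of our linear forms that vanish at $\omega$ also vanish on $w$. The others have constant nonzero sign near the segment $[\omega,\omega+w]$. So for each $y\in D$ the segment from $y-\epsilon w$ to $y+w$ lies in a single cell. By continuity, $\Omega(y+w)<\Omega(y+tw)$ for $|t|\leq\epsilon$. For $-\epsilon\leq t<t'\leq\epsilon$, Lemma \ref{quasi} gives
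\[
\Omega(y+t'w)<\max\{\Omega(y+tw),\Omega(y+w)\}=\Omega(y+tw).
\]
Thus $(t,y)\mapsto(\Omega(y+tw),y)$ is a continuous injection of the compact set $[-\epsilon,\epsilon]\times D$, hence an embedding. After shrinking $D$, its image contains $[\delta-c,\delta+c]\times D$ for some $c>0$. The interior of this set gives the required chart.

(ii) Local extrema lie in $E$ by (i). A nonstrict one would be a limit of other local extrema, which is impossible because $E$ is finite. The cells and $\Omega$ are semialgebraic over $\mathbb{Q}$, so the minimum values on the cells are algebraic by the Tarski--Seidenberg theorem. By Lemma \ref{quasi}, the cell of a local maximum is a single point. That point is rational, and so is its density.

(iii) This is clear for $b=2$. For $b\geq3$ the set $U\setminus E$ is connected and dense in $U$, so it meets $\Omega^{-1}(x)$. By (i), $\Omega^{-1}(x)\cap U$ contains a $(b-2)$-ball $B$. Treating the elements of $G$ one at a time, pass to a smaller ball on which each element either fixes every point or fixes none. Shrink once more so that $gB\cap B=\emptyset$ for the elements $g$ of the second kind. The points of $B$ are now pairwise inequivalent.

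(iv) The cells are points and intervals. By Lemma \ref{quasi}, no value is taken three times on an interval.
\end{proof}

\subsection{Local maxima}

A \emph{clique of size $t$} is a set of at most $n+1$ vertices, any two of which are joined by an edge of length $t$.

\begin{lemma}\label{clique}
On a clique of size $t$, every packing has $\sum r_v^n\leq t^n$. Equality holds only if one radius is $t$ and the others are zero.
\end{lemma}

\begin{proof}
Put $g(s)=s^n+n(t-s)^n$. If the largest radius is $s$, the sum is at most $g(\max\{s,t/2\})$. The function $g$ is convex on $[t/2,t]$, and $g(t/2)<t^n=g(t)$.
\end{proof}

Let $r$ be a packing of $\omega$ and $\cT$ a set of tight edges. A \emph{motion} is a pair $(\eta,\xi)\in H\times\R^V$ such that $\xi_v=0$ at the empty vertices and $\xi_u+\xi_v=\ell_e(\eta)$ for all $e=uv\in\cT$. We call $\cT$ \emph{rigid} if every motion is a multiple of $(\omega,r)$.

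\begin{lemma}\label{test}
Let $\delta=\Omega(\omega)$.
\begin{enumerate}
\item[(i)] If $\omega$ is a local maximum, and a maximal packing has $\beta$ balls and $\tau$ tight edges, then $\tau-\beta\geq b-1$.
\item[(ii)] Suppose that each maximal packing $r$ has a rigid set $\cT$ of tight edges that covers all vertices, together with weights $y_e>0$ for $e\in\cT$ such that
\[
\sum_{e\ni v}y_e=r_v^{n-1}\ \text{ whenever }r_v>0,\qquad \sum_{e}y_e\ell_e=\frac{\delta}{n}\,dW_\omega .
\]
Then $\omega$ is a local maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the set of all tight edges, the motions form a space of dimension at least $b+\beta-\tau$. If this exceeds one, there is a nonzero motion with $\eta$ tangent to $X$. Then $r+t\xi$ is a packing of $\omega+t\eta$ for small $|t|$. If $\eta=0$, strict convexity of $\sum r_v^n$ contradicts the maximality of $r$. If $\eta\neq0$, Lemma \ref{quasi} with $f=\|r+t\xi\|_n$ shows that $\omega$ is not a local maximum.

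(ii) Otherwise there are $\omega_j\to\omega$ in $X$ with $\Omega(\omega_j)>\delta$. Along a subsequence, maximal packings $r^j$ of $\omega_j$ converge to a maximal packing $r$ of $\omega$, and the unit vectors in the directions $(\omega_j-\omega,r^j-r)$ converge to some $(\eta,\xi)$. Then $\xi_v\geq0$ at the empty vertices, and
\[
\frac\delta n\,dW_\omega(\eta)\leq\sum_vr_v^{n-1}\xi_v\leq\sum_{e=uv\in\cT}y_e(\xi_u+\xi_v)\leq\sum_{e\in\cT}y_e\ell_e(\eta)=\frac\delta n\,dW_\omega(\eta).
\]
Equality holds throughout, so $(\eta,\xi)$ is a motion. It is nonzero and $\eta$ is tangent to $X$, which contradicts rigidity.
\end{proof}

\begin{lemma}\label{three}
If a maximal packing of a pentagon or hexagon has three balls and all edges tight, then it satisfies the condition in Lemma \ref{test}(ii).
\end{lemma}

\begin{proof}
Let $\cT$ consist of all edges. Removing the three corner triangles leaves a triangle. Its side opposite the ball at $v=e\cap e'$ has normal $u_e+u_{e'}$. For a motion, the relation $\sum_e\ell_e(\eta)u_e=0$ becomes $\sum_v\xi_v(u_e+u_{e'})=0$. This determines $\xi$, and hence $\eta$, up to scale. So $\cT$ is rigid.

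Let $d_e(z)$ be the lattice distance from $z$ to the line of $e$. The inner triangle is given by the three inequalities $d_e(z)+d_{e'}(z)-r_v\geq0$. It has an interior point at which the left sides are proportional to the $r_v$. Taking that point as origin, we have $d_e+d_{e'}=\rho r_v$ for a constant $\rho$. By \eqref{polygon}, $W=\sum_vr_v(d_e+d_{e'})=\rho N$, so $\rho=1/\delta$. The weights $y_e=\delta d_e$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maxima} for $n=2$]
Every tight edge meets a ball, so $\tau\leq\min\{F,2\beta\}$. At a local maximum, Lemma \ref{test}(i) gives $F-3\leq\beta\leq3$. Hence $F\leq6$.

\emph{Quadrilaterals.} Consider the trapezoid of height $1$ with parallel sides $a$ and $a+m$. By \cite[Thm.~1.5]{Du}, its density is $\min\{a,1/a\}$ for $m=0$ and $2/(m+2a)$ for $m\geq2$. For $m=1$ it is
\[
\frac{1+2a^2}{1+2a}\quad(a\leq\tfrac12),\qquad\frac{1+a^2+(1-a)^2}{1+2a}\quad(\tfrac12\leq a\leq1),\qquad\frac2{1+2a}\quad(a\geq1).
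\]
The local maxima are $(m,a)=(0,1),(1,1),(1,\frac12)$.

\emph{Pentagons.} We may assume that the edge vectors, clockwise from the origin, are $h(0,1)$, $t(1,0)$, $p(m,-1)$, $q(m-1,-1)$, $B(-1,0)$, where
\[
m\geq1,\qquad h=p+q,\qquad B=t+mp+(m-1)q .
\]
For $m=1$ a reflection exchanges $h\leftrightarrow B$ and $t\leftrightarrow q$. Each of the equalities $B=q$ and $B=h$ forces $m=1$. We list solutions as $(h,t,p,q,B)$, up to scale and this reflection.

If $\beta=2$, then $\tau=4$, and there are two disjoint pairs of adjacent edges of equal length. The solutions are $(2,1,1,1,2)$ and $(2,2,1,1,2m+1)$. In the latter, the two balls give $\sum r_v^2=5$. They are not a maximal packing, because radii $2,1,1$ at $(0,0)$, $(2,2)$, $(2m+1,0)$ give $6$.

If $\beta=3$, then $\tau=5$. Two adjacent edges are equal, and the edge opposite their common vertex is the sum of its two neighbors. The case $h=t$, $q=p+B$ is impossible, and so is its reflection. The case $t=p$, $B=q+h$ gives $mp=(3-m)q$, hence $(3,2,2,1,4)$ or $(3,1,1,2,5)$. The case $p=q$, $h=t+B$ gives the reflection of $(3,2,2,1,4)$. The case $B=h$, $p=t+q$ gives $(3,1,2,1,3)$.

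These are the four pentagons of the table, and we check that they are local maxima. In $(3,2,2,1,4)$ and $(3,1,1,2,5)$, the two ends of the edge $h$ contribute at most $9$, with equality only for radius $3$ at the origin. The other three vertices contribute at most $(2-s)^2+s^2+(1-s)^2\leq5$, where $s\in[0,1]$ is the middle radius, and equality requires $s=0$. In $(3,1,2,1,3)$, the origin and its two neighbors contribute at most $s^2+2\min\{1,3-s\}^2\leq9$, with equality only for radius $s=3$ at the origin. The other two vertices contribute at most $1$ each. In these three cases the bounds are attained by a unique packing, and Lemma \ref{three} applies to it.

In $(2,1,1,1,2)$ the same reasoning gives $N=5$. Up to reflection, the only maximal packing has radius $2$ at the origin and radius $1$ at $(2,1)$. Its four tight edges are rigid and cover all vertices. The weights $y_e=\frac57d_e(z)$ with $z=(\frac45,2)$ satisfy Lemma \ref{test}(ii), since $z$ lies in the interior of the fifth edge.

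\emph{Hexagons.} Here $\beta=3$ and $\tau=6$, so the edge lengths are $p,p,q,q,s,s$ in cyclic order. Conversely, suppose the lengths have this form. Lemma \ref{clique}, applied to both perfect matchings, shows that $N=p^2+q^2+s^2$ and that in a maximal packing each edge is filled by a single ball. By Lemma \ref{three}, the hexagon is a local maximum.

It remains to find these hexagons. After a shear and reflections, the normals in the order of the lengths $p,p,q,q,s,s$ form one of the rows below, with $c\in\Z$. The right column lists all positive solutions of $\sum\ell_eu_e=0$ up to scale.
\[
\begin{array}{l|l}
\text{normals}&c:\ (p,q,s)\\ \hline
(0,1),(1,1),(1,0),(0,-1),(-1,c),(-1,c+1)&0:(1,5,3),\quad -1:(1,1,1),\\
&-2:(5,1,3)\\
(0,1),(1,2),(1,1),(1,0),(0,-1),(-1,c)&0:(1,2,5),\quad -1:(3,1,5)\\
(0,1),(1,1),(2,1),(1,0),(0,-1),(-1,c)&0:(2,1,5)
\end{array}
\]
Solutions with the same set $\{p,q,s\}$ have the same cyclic sequence $(\kappa_i,\ell_i)$ up to reversal, so they are equivalent. This leaves the three hexagons of the table.
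\end{proof}

\begin{proof}[Proof of Proposition \ref{maxima} for $n\geq3$]
For $b=2$ take $[0,1]\times S^{n-1}$. By Lemma \ref{clique}, a maximal packing has one unit ball in each of the two copies of $S^{n-1}$. Lemma \ref{test}(ii) applies with weight $1/n$ on every edge that meets a ball.

For $b\geq3$ put $k=b-2$, and let $m\geq k-1$ be an integer. Let $P$ be the Delzant polygon bounded by the coordinate axes and by the path from $(0,k)$ with the $k+1$ steps
\[
(1,0),\ (m,-1),\ (m-1,-1),\ \dots,\ (m-k+1,-1).
\]
The support numbers of these unit edges are $d_0=k$, $d_1=1+mk$, and $d_{i+1}=d_i-(k-i)$ for $i\geq1$. Put
\[
w_i=\frac{2(k+3)}{n}\cdot\frac{d_i}{d_0+\dots+d_k}.
\]
We can choose $m$ so that $\sum_i(w_i-1)_+<1$. It suffices to check this for $n=3$. For $k=1,2,3$, the choice $m=k-1$ gives the sums $\frac23,\frac37,\frac{10}{19}$. For $k\geq4$ the sum tends to $(2-k/3)_+<1$ as $m\to\infty$.

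It follows that each $w_i$ can be split into two positive parts, one for each end of the $i$th edge, so that every vertex of $P$ receives less than $1$ in total. Indeed, put $c_{-1}=0$ and $c_i=(c_{i-1}+w_i-1+\epsilon)_+$. Give $w_i-c_i$ to the initial vertex of the edge and $c_i$ to its final vertex. For small $\epsilon>0$, all $c_i$ are less than $1-\epsilon$. So the parts are nonnegative and each vertex receives at most $1-\epsilon$. A small perturbation makes the parts positive.

Let $\omega=P\times S^{n-2}$, which has $n+b$ facets. Over each of the $k+3$ vertices of $P$ lies a clique of size $1$. We can put a unit ball in every clique by alternating between two vertices of $S^{n-2}$ as we go around $P$. Parity is no obstacle, since either $P$ is a square or it has an edge of length $k\geq2$. By Lemma \ref{clique}, $N=k+3$, and every maximal packing has exactly one unit ball in each clique.

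Given such a packing, let $\cT$ contain, at each ball, the $n-2$ clique edges and the edges lying over steps of the path. Weight the latter by the parts found above. Divide what remains of the total weight $1$ equally among the clique edges. If $\ell$ denotes the edge length of the simplex factor, then \eqref{polygon} gives
\[
\sum_e y_e\ell_e=\sum_iw_i\ell_i+\frac{(k+3)(n-2)}n\,\ell=\frac Nn\,d(\log W)_\omega=\frac\delta n\,dW_\omega .
\]
A motion has $\ell_i(\eta)=\ell(\eta)$ for $0\leq i\leq k$, and $\xi_v=\ell(\eta)$ at each ball. These lengths determine $\eta$, so $\cT$ is rigid. Lemma \ref{test}(ii) applies.
\end{proof}

\subsection{Local minima}

\begin{proof}[Proof of Proposition \ref{minima} for $b=2$]
Consider $\Delta_a=\{(z,w):z\in S^{n-1},\ 0\leq w\leq a+z_1\}$ for $0<a\leq1$. Here $W=1+na$ and $N\geq1$, so $\Omega\to1$ as $a\to0$. The vertices form two cliques of size $1$, joined by one edge of length $1+a$ and $n-1$ edges of length $a$. At $a=1$ we have $N=2$.

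The largest radii $s,s'$ in the two cliques satisfy $s+s'\leq1+a$. For maximal packings, both tend to $1$ as $a\to1$. The proof of Lemma \ref{clique} then gives
\[
N\leq g(s)+g(s')\leq2-(n+o(1))(1-a).
\]
Since $n/2>n/(n+1)$, we get $\Omega(\Delta_a)<\Omega(\Delta_1)<1$ for $a$ slightly less than $1$. So the minimum over $(0,1]$ is attained at an interior point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minima} for $n\geq3$, $b\geq3$]
Put $k=b-2$, and let $m\geq k+1$ be an integer. Take positive parameters $l_1,\dots,l_k,q,a$, and write $s_i=l_1+\dots+l_i$, $s_0=0$, $h=s_k$ and $p=h-q$. Assume that
\begin{equation}\label{region}
l_1>\dots>l_k>0,\qquad0<a<\min\{p,q\}.
\end{equation}
On the triangle $hS^2$ define the concave function
\[
L(z)=a+m(z_1+z_2)-\sum_{i=1}^{k-1}(z_1-s_i)_+\ \geq\ 2(z_1+z_2).
\]
The polytope $\{(z,w)\in hS^2\times\R^{n-2}_{\geq0}:\sum w_j\leq L(z)\}$ is Delzant, because consecutive gradients of $L$ differ by $(1,0)$. Chop off the corner of size $q$ at $z=(h,0)$, $w=0$. The resulting polytope has $n+b$ facets, and $(l,q,a)$ are linear coordinates on its space $H$. We claim that on the open set \eqref{region},
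\begin{equation}\label{NW}
N=a^n+p^n+q^n+(n-2)\sum_{i=1}^kl_i^n,\qquad W=n(n-1)\int_{hS^2}L^{n-2}\,dz-q^n .
\end{equation}

The formula for $W$ is immediate. For $N$, let $O$ and $O'$ be the vertices with $w=0$ over $(0,0)$ and $(0,h)$. For each $j=1,\dots,n-2$, the vertices with $w_j=L(z)$ form a ladder. They are $A_i$ over $(s_i,0)$ and $B_i$ over $(s_i,h-s_i)$, for $0\leq i\leq k$, with $A_k=B_k$. The vertex set of the polytope is partitioned into:
\begin{itemize}
\item the clique of size $a$ formed by $O$ and the vertices $A_0$ of all the ladders;
\item the vertex $O'$, which lies on an edge of length $p$;
\item the clique of size $q$ created by the chop;
\item in each ladder, the edges $B_0B_1,A_1A_2,B_2B_3,\dots$, of lengths $l_1,l_2,l_3,\dots,l_k$.
\end{itemize}
Lemma \ref{clique} now gives the upper bound for $N$.

To attain it, put radius $a$ at $O$, radius $p$ at $O'$, and radius $q$ at the vertex $z=(h,0)$, $w=(q,0,\dots,0)$. In each ladder put radii $l_1,l_2,l_3,\dots$ at $B_0,A_1,B_2,\dots$. Only three kinds of edges join two balls. The edge $OO'$ has length $h\geq a+p$. The edges $O'B_0$ have length at least $2h$. The edges between corresponding balls of two ladders have length $L(z)\geq2l_1$. Every other edge at a ball is at least as long as the radius of that ball. For the ball of radius $l_i$, these edges have lengths $l_i$, $h-s_{i-1}$ and, if $i>1$, $l_{i-1}$. For the balls of radii $a$, $p$, $q$, they have lengths in $\{a,p\}$, $\{p\}$, $\{q,L(h,0)-q\}$ respectively. This proves \eqref{NW}.

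Now set $h=1$ and regard \eqref{NW} as defining functions $N_0$ and $W_0$ on the compact set
\[
\Big\{l_i\geq0,\ \sum l_i=1,\ 0\leq q\leq1,\ 0\leq a\leq1\Big\}.
\]
As $m\to\infty$, the function $W_0/m^{n-2}$ converges uniformly to a positive constant. The function $N_0$ has the unique minimizer $l_i=1/k$, $q=1/2$, $a=0$. So for large $m$, a minimizer of $N_0/W_0$ is close to this point. It has $a>0$, because at $a=0$ we have $\partial_aN_0=0<\partial_aW_0$. Varying $s_i$ for $0<i<k$ gives
\[
n(n-2)\big(l_i^{n-1}-l_{i+1}^{n-1}\big)=\frac{N_0}{W_0}\,\frac{\partial W_0}{\partial s_i}>0 .
\]
Hence the minimizer satisfies \eqref{region}, and it is a local minimum of $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minima} for $n=2$, $b\geq3$]
\emph{Step 1: the fan.} If $b=2j+2$, so that $j\geq1$, start from the trapezoid with consecutive edges $e_0,T,L,B$ and $\kappa=(0,1,0,-1)$. If $b=2j+3$, so that $j\geq0$, start from the pentagon with consecutive edges $e_0,T,L,B,A$ and $\kappa=(1,2,0,-1,1)$. We call these the even and odd cases. Chop each end of $e_0$ successively $j$ times. If $j\geq1$, this inserts on each side of $e_0$ a \emph{tail} of $j$ edges, with $\kappa=1,2,\dots,2$ as read from $e_0$. It also raises by one the value of $\kappa$ on the two former neighbors of $e_0$. Let $z$ be the vertex $T\cap L$.

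\emph{Step 2: a polygon and a packing.} We seek $\delta\in(\frac12,1)$ and support numbers $d_e$, zero for $e_0$ and positive otherwise, such that the vector
\begin{equation}\label{radii}
r_z=0,\qquad r_v=\delta(d_e+d_{e'})\quad\text{for }v=e\cap e'\neq z
\end{equation}
makes every edge except $e_0$ tight. Put $\theta=1-\delta$ and $d_L=1$, and let $T'$ be the neighbor of $T$ other than $L$. By \eqref{polygon}, the conditions are
\[
d_T+\theta d_B=\delta,\qquad1+\theta d_{T'}=(\kappa_T+\delta)d_T,\qquad\theta(d_{i-1}+d_{i+1})=(\kappa_i+2\delta)d_i,
\]
the last for every edge other than $e_0,T,L$. Define $\sigma_0=0$ and
\[
\lambda_{i+1}=\frac{\theta}{1+2\delta+\sigma_i},\qquad\sigma_{i+1}=1-\theta\lambda_{i+1}.
\]
For $\delta\geq\frac12$ and $i\geq1$ we have $0<\lambda_i\leq\frac14$ and $\frac78\leq\sigma_i<1$. The equations on the tails hold if $d$ on the $i$th edge from $e_0$ is $\lambda_i$ times $d$ on the $(i+1)$st, for $1\leq i\leq j$. Write $\sigma=\sigma_j$, a continuous function of $\delta$.

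In the even case the remaining equations are
\[
(1+\delta+\sigma)d_T=1,\qquad(2\delta-1+\sigma)d_B=\theta,\qquad d_T+\theta d_B=\delta .
\]
They are solved by $d_T=d_B=\delta/(2-\delta)$ provided that $\delta^2+(2+\sigma)\delta=2$. By the intermediate value theorem, this equation has a root in $(\frac12,\frac35)$. Then $d_T=d_B<\frac37$.

In the odd case the remaining equations are
\[
d_T=\frac1{2+\delta+\sigma},\qquad d_A=\lambda_{j+1}d_B,\qquad d_B=\frac{\theta}{2\delta-1-\theta\lambda_{j+1}},\qquad d_T+\theta d_B=\delta .
\]
For $\delta\in[0.65,0.7]$ we have $\lambda_{j+1}<\frac16$, and the first three equations define positive numbers. At $\delta=0.65$ we have $d_T+\theta d_B>0.27+0.40$. At $\delta=0.7$ we have $d_T+\theta d_B<0.38+0.26$. So the fourth equation has a root in between. At this root,
\[
0.27<d_T<0.38,\qquad d_A=\frac{\delta-d_T}{1+2\delta+\sigma}<0.19,
\]
\[
1<\frac{d_T}{d_A}=\frac{1+2\delta+\sigma}{\delta(2+\delta+\sigma)-1}\leq\frac{2.4+\sigma}{0.72+0.65\sigma}\leq\frac{10}3 .
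\]

In both cases the two radii on $e_0$ add up to $\delta\ell_{e_0}$. Hence all lengths are positive, the $d_e$ define a polygon $\omega\in K$, and $r$ is a packing of $\omega$.

\emph{Step 3: two inequalities.} Deleting the vertex $z$ and the edge $e_0$ leaves two paths, which we root at the neighbors of $z$. For a vertex $v\neq z$, let $f_v$ be the length of its edge leading away from $z$. If $v$ is not a root, let $v^-$ be its predecessor. Let $o=L\cap B$, and let $o'$ be the successor of $o$. We claim that
\begin{equation}\label{ineq}
f_v\leq r_{v^-}\ \text{ for every nonroot }v,\qquad\max\{\ell_T,\ f_{o'}-r_{o'}\}\leq\tfrac23(r_o-r_{o'}).
\end{equation}

Beyond $T$ and $B$, each support number along either path is at most a quarter of the preceding one. The support number $d_*$ that follows $d_B$ is less than $\frac3{28}$ in the even case and less than $0.19$ in the odd case. For a nonroot $v$ not on $e_0$, write $r_{v^-}=\delta(d+d')$ and $f_v=\delta(d'+2d''+d''')$ in terms of four consecutive support numbers. Then $d''\leq0.19\,d$, so $2d''+d'''\leq\frac94d''\leq d$, as required.

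For a nonroot $v$ on $e_0$, we have $r_{v^-}=(1+1/\lambda_1)r_v=\frac{2+\delta}{1-\delta}r_v$ and $f_v=(1+\mu)r_v/\delta$. Here $\mu r_v$ is the radius at the other end of $e_0$. The two tails are proportional, so $\mu=1$ in the even case and $\mu\leq\frac{10}3$ in the odd case. On the other hand, $\delta(2+\delta)/(1-\delta)$ exceeds $2.5$ in the even case and $4.9$ in the odd case. This proves the first inequality.

For the second, note that $r_o-r_{o'}=\delta(1-d_*)$, $\ell_T\leq\frac54\delta d_T$ and $f_{o'}-r_{o'}\leq\frac54\delta d_*$. The bounds on $d_T$ and $d_*$ give the claim in both cases.

\emph{Step 4: the packing is maximal.} Let $\xi$ be any packing of $\omega$. At the roots, $\xi_v\leq r_v$. If $\xi_v>r_v$ at a nonroot, then $\xi_v\leq r_{v^-}$ by \eqref{ineq}, and $\xi_v+\xi_{v^-}\leq r_v+r_{v^-}$. Hence
\[
\xi_v^2+\xi_{v^-}^2\leq r_v^2+r_{v^-}^2 .
\]
These pairs $\{v^-,v\}$ are disjoint, because $\xi_{v^-}<r_{v^-}$.

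It remains to account for $z$. If $\xi_{o'}\leq r_{o'}$, then $o$ is in no pair, and $\xi_z^2+\xi_o^2\leq\ell_L^2=r_o^2$. Otherwise put $t=\max\{\xi_z,\xi_{o'}-r_{o'}\}$. By \eqref{ineq}, $t\leq\frac23(r_o-r_{o'})$, and therefore
\[
\xi_z^2+\xi_o^2+\xi_{o'}^2\leq t^2+(r_o-t)^2+(r_{o'}+t)^2\leq r_o^2+r_{o'}^2 .
\]
All vertices outside these groups have $\xi_v\leq r_v$. Summing gives $\sum\xi_v^2\leq\sum r_v^2$.

\emph{Step 5: conclusion.} For $\omega'$ near $\omega$, define $r(\omega')$ by requiring that $z$ be empty and that all edges except $e_0$ be tight. This is a packing of $\omega'$, and it depends linearly on $\omega'$. By \eqref{radii} and \eqref{polygon}, at $\omega$ we have
\[
\sum_vr_v\,dr_v=\delta\sum_{e\neq e_0}d_e\ell_e=\frac\delta2\,dW_\omega .
\]
Evaluating on $\omega$ gives $\sum r_v^2=\delta W(\omega)$, so $\Omega(\omega)=\delta$ by Step 4. The convex function $\|r(\omega')\|_2-\sqrt{\delta W(\omega')}$ vanishes at $\omega$ together with its differential, so it is nonnegative. Thus $\Omega\geq\delta$ near $\omega$.
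\end{proof}

\subsection{The range of the density}

\begin{proof}[Proof of Proposition \ref{range}]
Suppose that the closure of $K$ contains a polytope $Q$ with $0<\dim Q<n$. Each vertex of $\omega\in K$ lies on an edge that is not parallel to $Q$, and the length of that edge in $\omega+tQ$ does not depend on $t$. As $t\to\infty$, therefore, $N(\omega+tQ)$ stays bounded while $W(\omega+tQ)\to\infty$. So $\inf_X\Omega=0$. For $n=2$ and $b\geq2$ such a $Q$ always exists: shrink the chops to zero and flatten the trapezoid to a segment.

For general $n$ we extend the two-chop example of \cite{PS}, which is credited there to Novik. Chop $b-1$ corners of $S^n$ in succession, first the corner $(1,0,\dots,0)$, and never the origin. As the chops shrink, the ball at the origin shows that $\Omega\to1$. If instead all chops but the first shrink to zero and the first grows to size $1$, the limit is a facet of $S^n$. This facet serves as $Q$.
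\end{proof}

\begin{remark}
The second assertion of Proposition \ref{range} fails for $n=3$. Take the fan of Fujino and Sato \cite[Example 4.2]{FS}. In suitable coordinates, each of its polytopes is given by $z_i\geq0$, $\epsilon\leq z_1+z_2+z_3\leq h$, $3z_1+z_2+2z_3\geq\alpha$ and two further inequalities. The points $(0,\alpha,0)$ and $(\alpha-2\epsilon,0,3\epsilon-\alpha)$ are vertices, so $2\epsilon\leq\alpha\leq h$. The vertex $(h,0,0)$ has edges of lengths $h$, $h$ and $h-\epsilon$. Hence $\Omega\geq\frac18$ on all of $X$.
\end{remark}

In dimension four, Theorem \ref{global} shows that a large deformation always lowers the density, even from a local minimum. We have not been able to decide whether this remains true in higher dimensions.

\medskip
\noindent\textbf{Question.} Is there a symplectic-toric manifold $M\neq\CP^n$ for which $\Omega$ attains its infimum on $X_M$?

\end{document}
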